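\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\splice}{\mathbin{\bowtie}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\HomEq}{\mathrm{HomEq}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Trans}{\mathrm{Trans}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fix}{\text{ fix }}

\title{Hyperbolically spliced knot spaces via the knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Budney's theorem on the homotopy type of the component of a hyperbolically spliced knot in the space of long knots in $\Real^3$. Paths of knots are treated as isomorphisms of knot groups. The fundamental group of the component, together with its monodromy, is then read from the van Kampen decomposition of the knot group and Mostow rigidity. That the relevant symmetry group acts faithfully on the distinguished link component follows from the Smith conjecture by a single Dehn filling.
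\end{abstract}

\section{Introduction}\label{intro}

A long knot is a smooth embedding $f:\Real\to\Real^3$ with $f(t)=(t,0,0)$ for $|t|\geq 1$. Write $\K$ for the space of long knots and $\K_f$ for the path-component of $f$. Let $R(x,y,z)=(-x,-y,z)$. Inversion is the involution of $\K$ given by $(If)(t)=Rf(-t)$, and we set $I_{+1}=\mathrm{id}$, $I_{-1}=I$. The next two paragraphs fix the rest of the notation, which follows \cite{jsj,Bud}.

A hyperbolic knot generating link (KGL) is an oriented link $L=(L_0,\dots,L_n)$ in $S^3$, $n\geq 0$, such that $S^3\setminus L$ is hyperbolic and $(L_1,\dots,L_n)$ is an unlink. Hyperbolic always means complete and of finite volume. Removing horoball cusp neighbourhoods of the same small volume gives the exterior $C_L$, with flat boundary tori $T_0,\dots,T_n$. Given non-trivial long knots $J=(J_1,\dots,J_n)$, the splice $f=J\splice L$ is the knot with exterior
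$$C_f=C_L\cup C_{J_1}\cup\dots\cup C_{J_n}.$$
For $i\geq1$ let $\mu_i$ and $\lambda_i$ be the meridian and preferred longitude of $J_i$. The torus $\partial C_{J_i}$ is glued to $T_i$ so that \emph{$\lambda_i$ is the meridian of $L_i$ and $\mu_i$ is the preferred longitude of $L_i$}. The meridian $\mu_0$ and preferred longitude $\lambda_0$ of $L_0$ are also those of $f$. The manifold $C_L$ is the piece of the JSJ-decomposition of $C_f$ that contains $\partial C_f=T_0$.

An orientation-preserving diffeomorphism of $C_L$ that preserves $T_0$ and sends meridians of $L$ to meridians, up to sign, extends to the pair $(S^3,L)$. It therefore has a \emph{signed permutation} $(\sigma,\epsilon)$: for $i\geq1$ it sends $T_i$ to $T_{\sigma(i)}$ and $(\mu_i,\lambda_i)$ to $\epsilon_i(\mu_{\sigma(i)},\lambda_{\sigma(i)})$, where $\epsilon_i=\pm1$. Let $B_L$ be the finite group of isometries of $C_L$ that extend to orientation-preserving diffeomorphisms of $(S^3,L)$ preserving the oriented knot $L_0$. It acts on $\K^n$ through signed permutations,
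$$(b\cdot g)_{\sigma(i)}=I_{\epsilon_i}g_i,$$
and $A_f\subset B_L$ denotes the stabilizer of the component $\prod_{i=1}^n\K_{J_i}$. An element of $B_L$ preserves $\mu_0$ and $\lambda_0$, so it acts on $T_0$ by a translation. This translation determines the isometry, so $B_L$ is a subgroup of the translation group $\Trans(T_0)$. Translation by $x\mu_0+y\lambda_0$ extends linearly over the solid torus about $L_0$, and rotates $L_0$ through the angle $2\pi y$.

\begin{thm}[Budney \cite{Bud}; proved as Proposition \ref{faithful} and Theorem \ref{main}]\label{preview}
Let $L$ be a hyperbolic KGL and $f=J\splice L$. The action of $B_L$ on $L_0$ is faithful, so it embeds $A_f$ in $SO_2$, and
$$\K_f\simeq S^1\times\Bigl(SO_2\times_{A_f}\prod_{i=1}^n\K_{J_i}\Bigr)\simeq\Trans(T_0)\times_{A_f}\prod_{i=1}^n\K_{J_i}.$$
\end{thm}

We use the following classical results, along with isotopy extension and uniqueness of tubular neighbourhoods in their parametrized forms \cite{Cerf}.

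\begin{enumerate}
\item \cite{Smale} The group $\Diff(D^3\fix\partial D^3)$ is contractible.
\item \cite{Wald,Hat76,Ivanov} For a compact orientable Haken manifold $M$ with boundary, the inclusion $\Diff(M\fix\partial M)\to\HomEq(M\fix\partial M)$ is a weak homotopy equivalence. (The statement in \cite{Hat76} is piecewise linear, and (1) gives the smooth version.)
\item \cite{Wald}, \cite[Theorem 3.15]{BZ} Two oriented knots in $S^3$ are isotopic if some isomorphism of their groups sends meridian to meridian and longitude to longitude.
\item \cite{JS,Joh} The family of JSJ-tori of a knot exterior is unique up to isotopy.
\item \cite{Mostow,Prasad} Every automorphism of a lattice in $\Isom^+(\Hyp^3)$ is conjugation by a unique isometry of $\Hyp^3$.
\item \cite[Theorem 5.8.2]{Thurston} Dehn filling some of the cusps of a hyperbolic $3$-manifold gives a hyperbolic manifold, provided one avoids a finite set of slopes on each filled cusp.
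\item \cite{Smith} If a non-trivial orientation-preserving diffeomorphism of $S^3$ has finite order and a fixed point, its fixed set is an unknotted circle.
\end{enumerate}

Section \ref{setup} uses (1)--(3) to translate paths of knots into isomorphisms of knot groups. Section \ref{hyperbolic} proves the theorem. Section \ref{gramain} identifies the factor $S^1$ with rotation about the long axis.

Hatcher \cite{HatKnots,HatModuli} showed that the components of $\K$ are aspherical, and he computed the component of a hyperbolic knot, which is the case $n=0$. His argument uses a lattice of cusp translations, an idea from Hatcher and McCullough \cite{HM}, and the Smith conjecture (7). The general theorem is Budney's \cite[Theorems 1.1 and 3.8]{Bud}. Budney later refined it using the splicing operad and maximally symmetric positions of links \cite{operad}. Havens and Koytcheff \cite{HK} adapted the methods of Hatcher and Budney to spaces of links.

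We keep Budney's overall plan, which is to present $\pi_1\K_f$ as an extension of a lattice and to split it using the central meridian. The simplification is in how the steps are carried out.

\begin{itemize}
\item In \cite{Bud} the extension comes from restricting diffeomorphisms to $C_L$. This calls for the homotopy type of spaces of incompressible surfaces, a comparison of the isometries, diffeomorphisms and homotopy equivalences of $C_L$, and the fractional twists of \cite[Proposition 3.2]{HM}. Here the extension comes from restricting an automorphism of the knot group to the subgroup $\pi_1C_L$, and (5) returns the translation directly. We apply (2) only to whole knot exteriors, and no group of diffeomorphisms is cut along a torus. The monodromy is found by composing three group isomorphisms.
\item In \cite[Proposition 3.5]{Bud} faithfulness for $n\geq1$ is proved by applying the Smith conjecture, passing to a quotient link, building an abelian branched cover of it, and invoking a theorem of Sakuma on such covers. Here we twist along the unlink and apply the Smith conjecture to the resulting knot. The argument is the same for all $n$, and its one other input is (6). Some appeal to the Smith conjecture is to be expected, since faithfulness for $n=0$ is a case of it.
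\end{itemize}

Both devices are familiar in other settings. See \cite{Levitt} for the analysis of automorphisms through a graph of groups, and \cite{Kojima} for the control of symmetries by long Dehn fillings.

\section{The group-theoretic setup for $\K$}\label{setup}

From now on we restrict $\K$ to the open subspace of knots that send $(-1,1)$ into the interior of the unit ball $D^3$. The rescaling $f\mapsto sf(\,\cdot\,/s)$, $0<s\leq1$, preserves this subspace and moves any compact family of knots into it, so its inclusion is a weak equivalence. Both spaces are open in an affine Fr\'echet space, so they have the homotopy type of CW-complexes \cite{Palais}. The subspace is $I$-invariant, and the quotients in Theorem \ref{preview} are fibre bundles with fibre $\prod\K_{J_i}$. The restriction therefore changes none of the homotopy types in the theorem.

Take $C_f$ to be $D^3$ minus a thin open tube about $f$. The base point is $*=(0,0,1)\in\partial C_f$, which is fixed by $R$.

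\begin{defn}
Let $G_f=\pi_1(D^3\setminus f,*)=\pi_1(C_f,*)$, and let $\mu_f,\lambda_f\in G_f$ be the meridian and preferred longitude in $\partial C_f$. An isomorphism $G_f\to G_g$ is \emph{marked} if it sends $\mu_f$ to $\mu_g$ and $\lambda_f$ to $\lambda_g$. The group of marked automorphisms of $G_f$ is denoted $\Gamma_f$.
\end{defn}

A path $\gamma$ from $f$ to $g$ extends to an isotopy $F_s$ of $D^3$ that fixes $\partial D^3$ and has $F_0=\mathrm{id}$. The end map $F_1$ induces a marked isomorphism $\gamma_\#:G_f\to G_g$, which depends only on the homotopy class of $\gamma$. We concatenate paths from right to left, so $(\gamma'\cdot\gamma)_\#=\gamma'_\#\gamma_\#$.

Let $R_{+1}$ be the identity of $G_f$, and let $R_{-1}:G_f\to G_{If}$ be induced by $R$. The rotation $R$ preserves the orientation of $D^3$ and carries $f$ to $If$ traversed backwards. So $R_\epsilon$ sends $(\mu_f,\lambda_f)$ to $(\mu^\epsilon_{I_\epsilon f},\lambda^\epsilon_{I_\epsilon f})$. The path $I\gamma$ is covered by the isotopy $RF_sR^{-1}$, so
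\begin{equation}\label{natural}
(I_\epsilon\gamma)_\#=R_\epsilon\,\gamma_\#\,R_\epsilon^{-1}.
\end{equation}

The next statement is Hatcher's asphericity theorem \cite{HatKnots} (see also \cite{cubes}), expressed in terms of knot groups.

\begin{prop}\label{dictionary}
Let $f$ and $g$ be non-trivial long knots. Then $\K_f$ is aspherical, and $\gamma\mapsto\gamma_\#$ is a bijection from homotopy classes of paths from $f$ to $g$ onto marked isomorphisms $G_f\to G_g$. In particular $\pi_1(\K_f,f)\cong\Gamma_f$. Every element of $\Gamma_f$ is induced by a diffeomorphism of $C_f$ that fixes $\partial C_f$.
\end{prop}

\begin{proof}
The map $\Diff(D^3\fix\partial D^3)\to\K_f$, $F\mapsto F\circ f$, is a fibration, and its total space is contractible by (1). Its fibre $\mathcal D$ is the stabilizer of $f$. By uniqueness of tubular neighbourhoods, the derivative normal to $f$ gives a map $\mathcal D\to\Omega SO_2$ with homotopy fibre $\Diff(C_f\fix\partial C_f)$. Diffeomorphisms preserve the zero framing, so this map lands in the identity component of $\Omega SO_2$, which is contractible. With (2) we obtain weak equivalences
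$$\Omega\K_f\simeq\mathcal D\simeq\Diff(C_f\fix\partial C_f)\simeq\HomEq(C_f\fix\partial C_f).$$

Since $C_f$ is aspherical, the spaces of based maps $C_f\to C_f$ and $\partial C_f\to C_f$ are weakly equivalent to the discrete sets $\Hom(G_f,G_f)$ and $\Hom(\pi_1\partial C_f,G_f)$. Restriction is a fibration from the first space to the second, and $\HomEq(C_f\fix\partial C_f)$ consists of the homotopy equivalences in the fibre over the inclusion. It is therefore weakly equivalent to the discrete group $\Gamma_f$. Under these equivalences a loop $\gamma$ goes to $\gamma_\#$. This proves all the assertions when $g=f$.

If there is a marked isomorphism $G_f\to G_g$, then by (3) there is a path from $f$ to $g$, since long knot types are the same as oriented knot types. Composing with this path reduces the general case to the case $g=f$.
\end{proof}

\section{The component of a hyperbolic splice}\label{hyperbolic}

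Fix $f=J\splice L$ with $L$ a hyperbolic KGL. Put $H=\pi_1(C_L,*)$, $G_i=G_{J_i}$ and $P_i=\pi_1T_i=\langle\mu_i,\lambda_i\rangle$. For $i\geq 1$, join $*\in T_0$ by an arc in $C_L$ to the base point of $C_{J_i}$. By van Kampen's theorem,
$$G_f=\bigl(\cdots(H*_{P_1}G_1)*_{P_2}\cdots\bigr)*_{P_n}G_n.$$
The tori are incompressible, so $H$ and the $G_i$ are subgroups of $G_f$. In particular $f$ is non-trivial. The group $\Gamma_f$ consists of the automorphisms of $G_f$ that fix $P_0$ pointwise. We write $c_h$ for the conjugation $g\mapsto hgh^{-1}$.

Regard $H$ as a lattice in $\Isom^+(\Hyp^3)$, in the upper half-space model, with $P_0$ fixing $\infty$. Then $P_0$ is a lattice in the group $\Cx$ of horizontal translations, and $\Trans(T_0)=\Cx/P_0$. We write $\Cx$ additively when convenient. Let $\tilde A_f\subset\Cx$ be the preimage of $A_f$. Its elements are the translations of $\Hyp^3$ that cover elements of $A_f$, so they normalize $H$. We need three elementary facts about cusps.

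\begin{itemize}
\item[(a)] An isometry of $\Hyp^3$ that centralizes $P_0$ lies in $\Cx$. Indeed, it fixes $\infty$, so it is a Euclidean similarity, and its linear part fixes a lattice.
\item[(b)] If $h\in H$ and $hP_jh^{-1}=P_i$, then $j=i$ and $h\in P_i$. Indeed, each $P_i$ is the full stabilizer in $H$ of its fixed point at infinity, and these points lie in distinct $H$-orbits.
\item[(c)] Suppose $\tau\in\Cx$ normalizes $H$, and let $b$ be the isometry of $C_L$ that it covers. By covering space theory, $b$ sends $T_i$ to $T_j$ and $(\mu_i,\lambda_i)$ to $\epsilon(\mu_j,\lambda_j)$ if and only if some $h\in H$ satisfies $c_\tau(\mu_i)=c_h(\mu_j^\epsilon)$ and $c_\tau(\lambda_i)=c_h(\lambda_j^\epsilon)$.
\end{itemize}

\begin{prop}\label{extension}
For each $\phi\in\Gamma_f$ there is a unique $t(\phi)\in\tilde A_f$ such that $\phi|_H=c_{t(\phi)}$. The sequence
$$1\longrightarrow\prod_{i=1}^n\Gamma_{J_i}\longrightarrow\Gamma_f\stackrel{t}{\longrightarrow}\tilde A_f\longrightarrow1$$
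is exact, where $(\psi_1,\dots,\psi_n)$ acts as the identity on $H$ and as $\psi_i$ on $G_i$. If the isometry covered by $t(\phi)$ has signed permutation $(\sigma,\epsilon)$, there are elements $h_i\in H$ and paths $\delta_i$ from $I_{\epsilon_i}J_i$ to $J_{\sigma(i)}$ such that
\begin{equation}\label{form}
\phi|_{G_i}=c_{h_i}\phi_i,\qquad\text{where }\ \phi_i=(\delta_i)_\#R_{\epsilon_i}:G_i\to G_{\sigma(i)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Construction of $t$.} Represent $\phi$ by a diffeomorphism $F$ of $C_f$ that fixes the boundary. By (4), after an isotopy supported in the interior, $F(C_L)=C_L$ and $F(C_{J_i})=C_{J_{\sigma(i)}}$ for some permutation $\sigma$. The class $\lambda_i$ generates the kernel of $H_1T_i\to H_1C_{J_i}$, so $F$ sends it to $\pm\lambda_{\sigma(i)}$. Thus $F|_{C_L}$ preserves the orientation and the meridians of $L$, and it has a signed permutation $(\sigma,\epsilon)$.

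It follows that $\phi(H)=H$ and that $\phi|_{G_i}=c_{h_i}\phi_i$. Here $h_i\in H$ accounts for the connecting arcs, and $\phi_i:G_i\to G_{\sigma(i)}$ is an isomorphism sending $(\mu_i,\lambda_i)$ to $(\mu_{\sigma(i)}^{\epsilon_i},\lambda_{\sigma(i)}^{\epsilon_i})$. The isomorphism $\phi_iR_{\epsilon_i}^{-1}$ is marked, so Proposition \ref{dictionary} supplies the path $\delta_i$ in \eqref{form}.

By (5), $\phi|_H=c_\tau$ for a unique isometry $\tau$, and $\tau\in\Cx$ by (a). Let $b$ be the isometry of $C_L$ that it covers. It preserves orientation and translates $T_0$. Restricting \eqref{form} to $P_i$ and applying (c) shows that $b$ lies in $B_L$ and has signed permutation $(\sigma,\epsilon)$. The paths $\delta_i$ show that $b\in A_f$. Set $t(\phi)=\tau$. By uniqueness, $t$ is a homomorphism.

\emph{The kernel.} Suppose $\phi$ is the identity on $H$. Then \eqref{form} gives $P_i=h_iP_{\sigma(i)}h_i^{-1}$, so $\sigma(i)=i$ and $h_i\in P_i\subset G_i$ by (b). Hence $\phi$ restricts to an automorphism of $G_i$ that fixes $P_i$ pointwise, that is, to an element of $\Gamma_{J_i}$. Conversely, any $n$-tuple of such automorphisms extends uniquely to an automorphism of the amalgam $G_f$ that is the identity on $H$.

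\emph{The image.} Let $\tau\in\tilde A_f$ cover an isometry with signed permutation $(\sigma,\epsilon)$. By the definition of $A_f$ there are paths $\delta_i$ from $I_{\epsilon_i}J_i$ to $J_{\sigma(i)}$. Put $\phi_i=(\delta_i)_\#R_{\epsilon_i}$. By (c) there are $h_i\in H$ such that $c_\tau$ and $c_{h_i}\phi_i$ agree on $P_i$. So $c_\tau$ on $H$ and $c_{h_i}\phi_i$ on $G_i$ define an endomorphism $\phi$ of $G_f$ that fixes $P_0$ pointwise. It has an inverse, given by $c_\tau^{-1}$ on $H$ and by $c_{k_i}\phi_i^{-1}$ on $G_{\sigma(i)}$, where $k_i=\tau^{-1}h_i^{-1}\tau$. Thus $\phi\in\Gamma_f$ and $t(\phi)=\tau$.
\end{proof}

Budney calls the next statement `No Bad Monodromy'.

\begin{prop}\label{faithful}
For a hyperbolic KGL $L$, the action of $B_L$ on $L_0$ is faithful.
\end{prop}

\begin{proof}
Suppose that a non-trivial $b\in B_L$ acts trivially on $L_0$, so that it translates $T_0$ in the direction of $\mu_0$. For an integer $k$, fill $T_0$ along $\mu_0$ and fill each $T_i$, $i\geq1$, along $\lambda_i+k\mu_i$. The result $M_k$ is $1/k$ surgery on every component of the unlink $(L_1,\dots,L_n)$, so $M_k\cong S^3$. Let $K_k\subset M_k$ be the core of the solid torus attached to $T_0$. By (6), $K_k$ is a hyperbolic knot for large $k$.

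Identify each $T_i$ affinely with $\partial D^2\times S^1$, using the basis $(\mu_0,\lambda_0)$ for $i=0$ and the basis $(\lambda_i+k\mu_i,\mu_i)$ for $i\geq1$. The map $b$ sends each of these bases to another one up to an overall sign. So on each torus it has the form
$$(z,w)\mapsto(\alpha z,\beta w)\qquad\text{or}\qquad(z,w)\mapsto(\alpha\bar z,\beta\bar w),\qquad|\alpha|=|\beta|=1.$$
The same formulas extend $b$ over the solid tori $D^2\times S^1$. The extension is smooth because $b$ is a product map on the horospherical collars. It preserves orientation and has the same finite order as $b$. On the solid torus attached to $T_0$ it is $(z,w)\mapsto(\alpha z,w)$, so it fixes $K_k$ pointwise. By (7), $K_k$ is unknotted, which is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $f=J\splice L$ with $L$ a hyperbolic KGL, and put $X=\prod_{i=1}^n\K_{J_i}$. Then
$$\K_f\simeq S^1\times(SO_2\times_{A_f}X)\cong\Trans(T_0)\times_{A_f}X.$$
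\end{thm}

\begin{proof}
Let $m=|A_f|$. By Proposition \ref{faithful}, $A_f$ is generated by an element $a$ that rotates $L_0$ through $2\pi/m$. Since $a^m=1$, it has a lift $\tau=\frac rm\mu_0+\frac1m\lambda_0\in\tilde A_f$ with $r\in\Zed$. As $\lambda_0=m\tau-r\mu_0$, the pair $(\mu_0,\tau)$ is a basis of $\tilde A_f$.

Choose $\phi\in\Gamma_f$ with $t(\phi)=\tau$. The inner automorphism $c_{\mu_0}$ lies in $\Gamma_f$ and has $t(c_{\mu_0})=\mu_0$. It is central, because every element of $\Gamma_f$ fixes $\mu_0$. Write $N=\prod\Gamma_{J_i}$, which is $\pi_1(X,J)$ by Proposition \ref{dictionary}. Proposition \ref{extension} now gives
\begin{equation}\label{split}
\Gamma_f=\langle c_{\mu_0}\rangle\times\bigl(N\rtimes\langle\phi\rangle\bigr),
\end{equation}
with both cyclic groups infinite.

To find the action of $\phi$ on $N$, write $\phi$ in the form \eqref{form}. Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a loop in $X$, let $\psi\in N$ be the corresponding element, and let $\psi'=\phi\psi\phi^{-1}\in N$. Restrict the equation $\psi'\phi=\phi\psi$ to $G_i$. Since $\psi'$ fixes $h_i$, the conjugation $c_{h_i}$ cancels, and with \eqref{natural} we get
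$$\psi'_{\sigma(i)}=\phi_i\,(\gamma_i)_\#\,\phi_i^{-1}=\bigl(\delta_i\cdot I_{\epsilon_i}\gamma_i\cdot\delta_i^{-1}\bigr)_\#.$$
Let $\delta$ be the path in $X$ from $a\cdot J$ to $J$ whose $\sigma(i)$-th coordinate is $\delta_i$. The formula says that $\phi$ acts on $\pi_1(X,J)$ by $\gamma\mapsto\delta\cdot(a\gamma)\cdot\delta^{-1}$. Hence $N\rtimes\langle\phi\rangle$ is the fundamental group of the mapping torus of $a:X\to X$.

Since $a$ acts on $SO_2$ by rotation through $2\pi/m$, this mapping torus is $Y=SO_2\times_{A_f}X$. It is aspherical because $X$ is. So $\K_f$ and $S^1\times Y$ are aspherical spaces of CW homotopy type, and by \eqref{split} their fundamental groups are isomorphic. They are therefore homotopy equivalent.

Finally, use the basis $(\mu_0,\lambda_0)$ to identify $\Trans(T_0)$ with $\Real^2/\Zed^2$. The automorphism $(x,y)\mapsto(x-ry,y)$ sends $a=(\frac rm,\frac1m)$ to $(0,\frac1m)$, so it induces a homeomorphism $\Trans(T_0)\times_{A_f}X\cong S^1\times Y$.
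\end{proof}

\section{On the Gramain loop}\label{gramain}

The group $SO_2$ acts on $\K_f$ by rotation about the long axis, and the orbit of $f$ is the loop studied by Gramain \cite{Gramain}. The proof above also yields the equivariant form of the theorem given in \cite[Proposition 4.4]{Bud}.

\begin{prop}
With $Y$ as above, there is an $SO_2$-equivariant map $SO_2\times Y\to\K_f$ that is a homotopy equivalence, where $SO_2$ acts on the source by multiplication on the first factor.
\end{prop}

\begin{proof}
Let $\rho_s$ be rotation through $2\pi s$ about the long axis. Let $F_s$ be an isotopy of $D^3$, fixing the boundary, that covers the loop $\gamma(s)=\rho_s\circ f$. Then $F_s^{-1}\rho_s$ is an isotopy of $D^3\setminus f$ from the identity to $F_1^{-1}$. It moves $*$ once around the circle $\partial D^3\cap\{x=0\}$, which is a meridian. Hence $\gamma_\#=c_{\mu_0}^{\pm1}$.

Since $\K_f$ is aspherical, some based map $u:Y\to\K_f$ induces the inclusion of $N\rtimes\langle\phi\rangle$ in $\Gamma_f$. The map $(\rho,y)\mapsto\rho\circ u(y)$ is equivariant, and by \eqref{split} it induces an isomorphism of fundamental groups. Its source and target are aspherical, so it is a homotopy equivalence.
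\end{proof}

\end{document}
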